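\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Global smooth solutions for the bipolar quantum hydrodynamic model with or without relaxation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study irrotational flows of the bipolar quantum hydrodynamic model in $\R^3$. We prove that relaxation is not needed for global regularity: small perturbations of the thermal equilibrium remain smooth and free of vacuum for all time, uniformly for relaxation times $\tau\in[\tau_0,\infty]$. The case $\tau=\infty$ is the collisionless two-fluid quantum Euler--Poisson system. The doping profile may differ from a constant by an arbitrarily large function in $H^\infty$. No spatial weight, symmetry, spectral or non-resonance condition is imposed. More generally, the wave functions stay uniformly close to an explicit linear wave as long as the energy is small and this wave avoids vacuum. This covers data of amplitude of order one and of arbitrarily large $H^2$ norm. For finite $\tau$ and integrable data we obtain the decay rate $(1+t/\tau)^{-3/4}$ with constants independent of $\tau$, and a lower bound of order $t^{-3/4}$ for the nonlinear system.
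\end{abstract}

\textbf{Key words}: Quantum hydrodynamics; Collisionless two-fluid model; Global smooth solutions; Algebraic decay rate.

\section{Introduction}

Quantum hydrodynamic (QHD) models describe charged fluids on scales where the wave nature of the particles matters. They go back to Madelung \cite{Mad}, and are used for small semiconductor devices \cite{Gar} and dense plasmas. They differ from the Euler--Poisson equations by the Bohm potential, a dispersive term which is singular at vacuum. The main obstacle to global smooth solutions is that no maximum principle keeps the densities positive.

We consider the bipolar model in $\R^3\times[0,\infty)$,
\begin{gather}
\partial_t\rho_i+\nabla\cdot(\rho_iu_i)=0,\label{m1}\\
m_i\Big[\partial_t(\rho_iu_i)+\nabla\cdot(\rho_iu_i\otimes u_i)+\frac{\rho_iu_i}{\tau}\Big]+\nabla P_i(\rho_i)
=q_i\rho_iE+\frac{\varepsilon^2}{2m_i}\rho_i\nabla\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}},\label{m2}\\
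\lambda^2\nabla\cdot E=\rho_a-\rho_b-\cC(x),\qquad E=-\nabla\Phi,\label{m3}
\end{gather}
with the initial conditions
\begin{equation}
(\rho_i,u_i)(x,0)=(\rho_{i0},u_{i0})(x).\label{m4}
\end{equation}
Here $i=a,b$ and $q_a=1$, $q_b=-1$. The unknowns are the densities $\rho_i$, the velocities $u_i$ and the electric field $E$. The masses $m_i$, the scaled Planck constant $\varepsilon$ and the Debye length $\lambda$ are arbitrary positive constants. Measuring time in units of $\lambda$ and length in units of $\sqrt{\varepsilon\lambda}$, we take $\varepsilon=\lambda=1$. We fix any $\tau_0>0$ and allow all relaxation times $\tau\in[\tau_0,\infty]$, that is,
\[
\nu:=1/\tau\in[0,\nu_0],\qquad \nu_0:=1/\tau_0 .
\]
Given far-field densities $\rho_a^*,\rho_b^*>0$, our only assumptions on the pressures and on the doping profile are
\begin{equation}
P_i\in C^\infty(0,\infty),\quad P_i'>0,\qquad \cC-(\rho_a^*-\rho_b^*)\in H^\infty:=\textstyle\bigcap_kH^k(\R^3).\label{ass}
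\end{equation}

For fixed $\tau<\infty$ and constant doping, Zhang, Li and Zhang \cite{ZLZ} constructed global solutions near the constant state. Li, Zhang and Zhang \cite{LZZ} proved that solutions with density perturbation small in $H^6$, and correspondingly small velocity, decay like $t^{-3/4}$ in $L^\infty$. They also found algebraic lower bounds for the linearized system, and expected that the nonlinear system decays only algebraically as well. See \cite{WW} for decay in the classical bipolar model. For the unipolar model, large weak solutions, which may contain vacuum, are studied in \cite{AM}. Solutions with positive density and large norms were recently obtained on the one- and two-dimensional tori \cite{AMZ,Zh}, in the second case for small $\tau$. In \cite{ZLZ,LZZ,Zh} the density is kept positive by a bound on higher derivatives, and this bound comes from the relaxation term.

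Much less is known for $\tau=\infty$. In one dimension the energy controls the amplitude and can exclude vacuum \cite{We}, but this fails in $\R^3$. There, global smooth solutions have been obtained by proving that the solution disperses. For one uncharged fluid near a constant state, Audiard and Haspot \cite{AH1,AH2} treated small irrotational data in weighted spaces. They built on the scattering theory of Gustafson, Nakanishi and Tsai \cite{GNT} for the Gross--Pitaevskii equation, in which weights can be traded for angular regularity \cite{GHN}. For classical charged fluids we refer to Guo \cite{Guo} and, for two fluids, to Guo, Ionescu and Pausader \cite{GIP}. These works concern constant backgrounds and depend on normal forms or on an analysis of resonances. To our knowledge, no global regularity theorem is available for \eqref{m1}--\eqref{m3} with $\tau=\infty$, even when the doping is constant.

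In this paper we prove such a theorem under \eqref{ass} alone. Let $h_i(\rho)=\int_{\rho_i^*}^\rho P_i'(s)s^{-1}ds$. By Lemma \ref{Leq} there is a unique thermal equilibrium $\rho_i^e=A_i^2$, $u_i=0$, $E^e=-\nabla\Phi^e$, that is, a unique solution of
\begin{equation}
\begin{gathered}
-\frac{\Delta A_i}{2m_i}+\big(h_i(A_i^2)+q_i\Phi^e\big)A_i=0,\qquad -\Delta\Phi^e=A_a^2-A_b^2-\cC,\\
\inf A_i>0,\qquad A_i-A_i^*\in H^\infty,\qquad \Phi^e\in L^6,\quad\nabla\Phi^e\in H^\infty,
\end{gathered}\label{eq}
\end{equation}
where $A_i^*=\sqrt{\rho_i^*}$. For an integer $k\ge2$, an \emph{$H^k$ state} is a triple $(\rho_i,u_i,E)$ satisfying \eqref{m3} and
\[
\rho_i>0,\qquad\nabla\times u_i=0,\qquad(\rho_i-\rho_i^e,u_i,E-E^e)\in H^k\times H^{k-1}\times L^2 .
\]
An \emph{$H^k$ solution} is a solution of \eqref{m1}--\eqref{m3} which is a continuous curve of such states. It is classical when $k$ is large. All constants below may depend on $m_i,P_i,\rho_i^*,\cC$ and $\tau_0$, but they do not depend on $\tau$.

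Our main result is the following.

\begin{theorem}\label{T1}
Assume \eqref{ass}. There are $\delta_0,C>0$ with the following property. Let $\tau\in[\tau_0,\infty]$ and $k\ge2$, and let the initial data be an $H^k$ state with
\[
\Lambda_0:=\sum_{i=a,b}\|(\rho_{i0}-\rho_i^e,u_{i0},E_0-E^e)\|_{H^2\times H^1\times L^2}\le\delta_0 .
\]
Then \eqref{m1}--\eqref{m4} has a unique global $H^k$ solution, and for $i=a,b$
\begin{equation}
\sup_{t\ge0}\big(\|\rho_i-\rho_i^e\|_{L^\infty\cap H^1}+\|u_i\|_{L^2}+\|E-E^e\|_{H^2}\big)\le C\Lambda_0 .\label{stab}
\end{equation}
\end{theorem}

Theorem \ref{T1} follows from a criterion in which only the energy has to be small. Write $m_iu_i=\nabla S_i$ with $S_i\in L^6$, and let $\psi_i=\sqrt{\rho_i}\,e^{\ii S_i}$, where $\ii$ is the imaginary unit. The energy relative to the equilibrium is
\begin{equation}
\cE=\sum_{i=a,b}\int\Big\{\frac{\rho_i^e}{2m_i}\Big|\nabla\frac{\psi_i}{A_i}\Big|^2+\int_{\rho_i^e}^{\rho_i}\big(h_i(s)-h_i(\rho_i^e)\big)ds\Big\}dx+\frac12\int|E-E^e|^2dx,\label{en}
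\end{equation}
and $\cE_0$ is its initial value. For $\Lambda\ge1$, we call a solution \emph{$\Lambda$-bounded} if $\cE_0\le\Lambda$ and $\Lambda^{-1}\le|\psi_i|/A_i\le\Lambda$ for $i=a,b$ at all points and times under consideration.

The linearization at the \emph{constant} far-field state is $\ii\partial_tX=LX$ for $X=(X_a,X_b)$, where $(LX)_i=-\Delta X_i/(2m_i)+(L_0X)_i$ and
\begin{equation}
(L_0X)_i=2P_i'(\rho_i^*)\re X_i+2q_iA_i^*(-\Delta)^{-1}\sum_{j=a,b}q_jA_j^*\re X_j+\nu\im X_i .\label{L0}
\end{equation}
Let $\chi(r)\in[0,1]$ be smooth, equal to $0$ for $r\le R_0$ and to $1$ for $r\ge2R_0$, with $R_0$ fixed in Lemma \ref{Ldisp}. Put
\[
U(t)=e^{-\ii tL}\chi(|D|),\qquad \psi^{\rm lin}(t)=A+U(t)(\psi_0-A).
\]
The real-linear operator $U(t)$ is an explicit Fourier multiplier.

\begin{theorem}\label{T2}
Assume \eqref{ass}. For each $\Lambda\ge1$ there are $C_\Lambda,\delta_\Lambda>0$ such that the following holds for all $\tau\in[\tau_0,\infty]$ and $k\ge2$.

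{\rm(i)} Every $\Lambda$-bounded $H^k$ solution on an interval $[0,T]$, of any length, satisfies
\begin{equation}
\sup_{0\le t\le T}\|\psi(t)-\psi^{\rm lin}(t)\|_{L^\infty}\le C_\Lambda\cE_0^{1/2}.\label{comp}
\end{equation}

{\rm(ii)} Let the initial data be an $H^k$ state with $\cE_0\le\delta_\Lambda$ and
\begin{equation}
\Lambda^{-1}\le|\psi_i^{\rm lin}|/A_i\le\Lambda\quad\text{on }\R^3\times[0,\infty),\qquad i=a,b.\label{crit}
\end{equation}
Then \eqref{m1}--\eqref{m4} has a unique global $H^k$ solution, and it is $2\Lambda$-bounded.
\end{theorem}

\begin{remark}\label{Rex}\rm
By (i), condition \eqref{crit} is also necessary for a global $\Lambda$-bounded solution, up to an error $O(\cE_0^{1/2})$. It does not require small amplitude. Let $g_a,g_b$ be Schwartz functions such that $A_i(0)+e^{\ii t\Delta/(2m_i)}g_i$ has no zero for $t\ge0$. We show in Section 3.4 that (ii) applies to $\psi_{i0}(x)=A_i(x)+g_i(Nx)$ for all large $N$. An example is $g_i=-\theta A_i(0)e^{-|x|^2}$ with any $\theta\in(0,1)$. These data can be arbitrarily close to vacuum, and their $H^2$ norms grow like $N^{1/2}$.
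\end{remark}

When $\tau<\infty$, the solutions above relax on the time scale $\tau$. The next theorem needs no smallness. It applies to every global $H^2$ solution with integrable data whose densities are bounded above and away from zero.

\begin{theorem}\label{T3}
Assume \eqref{ass} and $\tau_0\le\tau<\infty$. Consider a global $\Lambda$-bounded $H^2$ solution with
\[
\Lambda_1:=\cE_0^{1/2}+\|D^2(\psi_0-A)\|_{L^2}+\sum_{i=a,b}\|(\rho_{i0}-\rho_i^e,u_{i0})\|_{L^1}<\infty ,
\]
and let $M=\sum_{i}(m_i/\rho_i^*)\int(\rho_{i0}-\rho_i^e)\,dx$. Then, for $i=a,b$,
\begin{gather}
\|\rho_i-\rho_i^e\|_{L^\infty\cap H^1}+\|u_i\|_{L^2}+\|E-E^e\|_{H^2}\le C_\Lambda\Lambda_1(1+t/\tau)^{-3/4},\label{dec}\\
c_\Lambda|M|\le\liminf_{t\to\infty}(\tau t)^{3/4}\|\rho_i-\rho_i^e\|_{L^2}
\le\limsup_{t\to\infty}(\tau t)^{3/4}\|\rho_i-\rho_i^e\|_{L^2}\le C_\Lambda|M|,\label{sharp}
\end{gather}
with $c_\Lambda,C_\Lambda>0$ independent of $\tau$.
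\end{theorem}

\begin{remark}\rm
For irrotational flows, \eqref{sharp} gives the nonlinear lower bound expected in \cite{LZZ}, and $M$ is the mass of the combination of densities that appears there. Unlike \cite{LZZ}, we do not allow vorticity, and our constants depend on $\varepsilon$. For $\tau=\infty$ we prove global regularity and stability but do not assert decay. Our bound on the higher Sobolev norms grows exponentially in time.
\end{remark}

The proof of Theorem \ref{T2} uses no time decay of the nonlinear solution. For this reason resonances, weights and the spectrum of the doped equilibrium do not enter. We estimate $\psi(t)$ by a Duhamel formula in which the unknown is changed at time $t-1$.

On $[0,t-1]$ we use $\log(\psi/A)$. Its equation has sources, such as $\nabla\log\psi\cdot\nabla\log\psi$, which the energy bounds in $L^1$. They are paired with the dispersive factor $(t-s)^{-3/2}$, which is integrable at infinity. On $[t-1,t]$ we use $\psi-A$. Its sources are products of two $\dot H^1$ functions. By Hardy's inequality, such products are propagated into $L^\infty$ with the factor $(t-s)^{-1/2}$, which is integrable at zero. The two unknowns differ, after normalization, by a product of the same kind, and the terms created by the doping have the same two forms.

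Treating the remote and the recent past separately is a familiar device for Schr\"odinger equations; see in particular Tao \cite{Tao}. What we add is the change of unknown and the Hardy-type estimate, which together give a pointwise bound from the energy alone.

The paper is organized as follows. Section 2 contains notation and the construction of the equilibrium. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Some preliminaries}

\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $f\lesssim g$ for $f\le Cg$. When a $\Lambda$-bounded solution is considered, $C$ may depend on $\Lambda$. The index $i$ is often omitted, and norms of pairs are summed over $i$. For $k\ge1$ let
\[
\cH^k=\{f\in L^6:\nabla f\in H^{k-1}\},\qquad\|f\|_{\cH^k}=\|\nabla f\|_{H^{k-1}} .
\]
The dual of $\cH^1$ is denoted by $\dot H^{-1}$. For $k\ge2$, $\cH^k$ is an algebra of continuous functions vanishing at infinity, and composition with smooth functions vanishing at $0$ is locally Lipschitz on it. We set
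\[
[f]=\sup_{x\in\R^3}\int\frac{|\nabla f(x')|}{|x-x'|}\,dx' .
\]
Hardy's inequality $\|f/|x-\cdot|\,\|\le2\|\nabla f\|$ and the Cauchy--Schwarz inequality give

\begin{lemma}\label{LH}
For $f,g\in\cH^1$ we have
\[
\sup_x\int\frac{|f||\nabla g|}{|x-x'|}\,dx'\le2\|\nabla f\|\|\nabla g\|,\qquad[fg]\le4\|\nabla f\|\|\nabla g\| .
\]
\end{lemma}

We also use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} in the following form.

\begin{lemma}\label{LvdC}
Let $\Omega$ be real and smooth with $\Omega''\ge c>0$ on an interval containing the support of $w\in C_c^1(\R)$. Then for all $t>0$ and $\ell\in\R$
\[
\Big|\int e^{\pm\ii t\Omega(r)}\cos(\ell r)w(r)\,dr\Big|\le C(ct)^{-1/2}\int|w'|\,dr .
\]
\end{lemma}

The equilibrium is found by minimization, as in \cite{Un} for bounded domains.

\begin{lemma}\label{Leq}
Under \eqref{ass}, problem \eqref{eq} has exactly one solution.
\end{lemma}

\pf Let $d=\cC-\rho_a^*+\rho_b^*$. The functions $\tilde\rho_a=\rho_a^*+d+d^2/\rho_a^*$ and $\tilde\rho_b=\rho_b^*+d^2/\rho_a^*$ satisfy $\tilde\rho_a-\tilde\rho_b=\cC$, and take values in $[1/\ell,\ell]$ for large $\ell$. Let $h_i^\ell\in C^1[0,\infty)$ be equal to $h_i$ on $[1/\ell,\ell]$ and affine on each side of this interval. Then $H_i^\ell(\rho)=\int_{\rho_i^*}^\rho h_i^\ell$ is comparable to $(\rho-\rho_i^*)^2$. We minimize
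\[
\sum_i\int\Big(\frac{|\nabla A_i|^2}{2m_i}+H_i^\ell(A_i^2)\Big)dx+\frac12\|\nabla\Phi\|^2
\]
over $A_i\in A_i^*+H^1$ and $\Phi\in\cH^1$ with $-\Delta\Phi=A_a^2-A_b^2-\cC$. We may replace $A_i$ by $|A_i|$. A minimizing sequence is then bounded, and the constraint passes to weak limits by local compactness. So a minimizer with $A_i\ge0$ exists. Comparison with $(\sqrt{\tilde\rho_a},\sqrt{\tilde\rho_b},0)$ gives
\[
\|A_i-A_i^*\|_{L^6}+\|\Phi\|_{L^6}\le C .
\]
Here and in the rest of the proof the constants are independent of $\ell$. A variation of $A_i$ in $C_c^\infty$ changes $A_i^2$ by an element of $L^{6/5}\subset\dot H^{-1}$, so it is admissible. We obtain the equations in \eqref{eq} with $h_i^\ell$ in place of $h_i$.

By Kato's inequality, $w=(A-A^*)_+$ satisfies $(1-\Delta)w\le w+2m|\Phi|(w+A^*)$. The right side is bounded in $L^6+L^3$. The kernel of $(1-\Delta)^{-1}$ is positive and lies in $L^1\cap L^{3/2}$. Hence $A\le C$, and then $\Phi=(1-\Delta)^{-1}(\Phi+A_a^2-A_b^2-\cC)$ is bounded by a constant too. For large $\ell$ it follows that $\Delta A\le C_1A$, and therefore
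\[
A(x)\ge\big((C_1+1-\Delta)^{-1}A\big)(x)\ge c_\varrho\int_{B_\varrho(x)}A\ge c_\varrho\big(A^*|B_\varrho|-C|B_\varrho|^{5/6}\big).
\]
A fixed large $\varrho$ gives $A\ge c>0$. Thus $h_i^\ell(A_i^2)=h_i(A_i^2)$ for large $\ell$. The equations now give $\nabla\Delta A\in L^2$ and $\Delta\Phi\in H^1$, and repeated differentiation gives the regularity in \eqref{eq}. Uniqueness is proved after \eqref{coer} below. \epf

\section{The proof of Theorem \ref{T1} and Theorem \ref{T2}}

\subsection{The reformulation of the problem}

For each carrier we set
\[
n=\rho-\rho^e,\qquad\alpha=\tfrac12\log(\rho/\rho^e),\qquad Z=\alpha+\ii S,\qquad\psi=Ae^Z,
\]
and we let $\phi=\Phi-\Phi^e\in\cH^1$. The two unknowns mentioned in the introduction are
\[
y=\psi-A,\qquad z=A^*Z .
\]
For an $H^k$ solution, $n,\alpha$ are continuous in time with values in $H^k$, and $S,\phi,y,z$ with values in $\cH^k$. Divide \eqref{m2} by $\rho$ and subtract \eqref{eq}. Since $L^2+L^6$ contains no nonzero constant, \eqref{m1}--\eqref{m3} are equivalent to
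\begin{equation}
n_t+\frac1m\nabla\cdot(\rho\nabla S)=0,\qquad S_t+\nu S+\frac{|\nabla S|^2}{2m}+\mu+q\phi=0,\qquad-\Delta\phi=n_a-n_b,\label{pot}
\end{equation}
where
\begin{equation}
\mu=h(\rho)-h(\rho^e)-\frac1{2m}\big(\Delta\alpha+|\nabla\alpha|^2+2\nabla\log A\cdot\nabla\alpha\big).\label{mu}
\end{equation}
Define the real functions
\[
W=h(\rho)-h(\rho^e)+q\phi+\nu S,\qquad V=h(\rho^e)+q\Phi^e=\frac{\Delta A}{2mA}\in H^\infty .
\]
The first two equations of \eqref{pot} amount to the imaginary and real parts of
\begin{equation}
\ii Z_t=-\frac1{2m}\big(\Delta Z+\nabla Z\cdot\nabla Z+2\nabla\log A\cdot\nabla Z\big)+W .\label{Z}
\end{equation}
This in turn is equivalent to the Schr\"odinger--Langevin equation \cite{Ko}
\begin{equation}
\ii\psi_t=-\frac{\Delta\psi}{2m}+(V+W)\psi,\qquad\text{that is,}\qquad\ii y_t=-\frac{\Delta y}{2m}+Vy+W\psi .\label{y}
\end{equation}

The bracket in \eqref{mu} equals $\nabla\cdot(\rho^e\nabla e^\alpha)/(\rho^ee^\alpha)$. Integration by parts therefore gives
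\begin{equation}
\int n\mu\,dx=\int\Big\{n\big(h(\rho)-h(\rho^e)\big)+\frac{\rho+\rho^e}{2m}|\nabla\alpha|^2\Big\}dx .\label{coer}
\end{equation}
A second solution of \eqref{eq} would satisfy $\mu_i+q_i\phi=0$. Then $\sum_i\int n_i\mu_i+\|\nabla\phi\|^2=0$, so $n=\phi=0$. This completes the proof of Lemma \ref{Leq}.

From now on let $\eta(t)=\cE(t)^{1/2}$. Since $y=A(e^Z-1)$ and $\nabla A\in L^3$, every $H^2$ state satisfies
\begin{equation}
\|\nabla e^Z\|+\|\nabla y\|\le C\eta\label{ybd}
\end{equation}
with $C$ independent of $\Lambda$. For a $\Lambda$-bounded solution we have $|\alpha|\le\log\Lambda$, and so
\begin{equation}
\eta\approx\|\alpha\|_{H^1}+\|\nabla S\|+\|\nabla\phi\|,\qquad\|n\|_{H^1}+\|\nabla\phi\|_{H^2}+\|\nabla W\|\lesssim\eta .\label{equiv}
\end{equation}

Local existence by means of \eqref{y} follows the idea of \cite{JMR}. We give the proof because we need a continuation criterion that involves only the densities.

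\begin{lemma}\label{Lloc}
For every initial $H^k$ state, $k\ge2$, there is a unique maximal $H^k$ solution on an interval $[0,T^*)$. It satisfies
\begin{equation}
\frac{d\cE}{dt}=-\nu\sum_i\int m_i\rho_i|u_i|^2dx .\label{diss}
\end{equation}
If it is $\Lambda$-bounded on $[0,T^*)$ for some $\Lambda$, then $T^*=\infty$.
\end{lemma}

\pf {\it Step 1 (local existence).} We couple \eqref{y} with
\[
\phi_t=\Delta^{-1}\nabla\cdot(J_a-J_b),\qquad J=m^{-1}\im(\overline\psi\nabla\psi).
\]
On the set $\|\psi-\psi_0\|_{L^\infty}\le\frac12\inf|\psi_0|$ we define $Z=Z_0+\operatorname{Log}(\psi/\psi_0)$. On bounded subsets of this set, $Vy+W\psi$ and $\Delta^{-1}\nabla\cdot J$ are Lipschitz functions of $(y,\phi)\in\cH^k$ with values in $\cH^k$. The group $e^{\ii t\Delta/(2m)}$ is unitary on $\cH^k$, and $\|(e^{\ii t\Delta/(2m)}-1)y_0\|_{L^\infty}\lesssim t^{1/4}\|D^2y_0\|$. The contraction principle gives a unique solution, for a time depending only on $\|(y_0,\phi_0)\|_{\cH^k}$ and $\inf|\psi_0|$. As $V+W$ is real, $n_t=-\nabla\cdot J$. Hence $n\in C_tH^k\cap C^1_tL^2$, and the Poisson equation is preserved.

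{\it Step 2 (the energy).} The function $v=e^Z$ solves $\ii v_t=-(2m\rho^e)^{-1}\nabla\cdot(\rho^e\nabla v)+Wv$, with $\nabla v\in C_tH^1\cap C_t^1H^{-1}$. Thus
\[
\frac d{dt}\int\frac{\rho^e}{2m}|\nabla v|^2dx=-\int J\cdot\nabla W\,dx .
\]
The derivative of the remaining terms of \eqref{en} is $\sum_i\int J_i\cdot\nabla(W_i-\nu S_i)\,dx$. Adding gives \eqref{diss}.

{\it Step 3 (continuation).} Let the solution be $\Lambda$-bounded, and let $Q=V+W=h(|\psi|^2)+\nu S+q\Phi$. Since $Q$ is real, \eqref{y} gives, for $1\le|\beta|=j\le k$,
\[
\frac d{dt}\|D^\beta\psi\|^2\le2\|D^\beta(Q\psi)-QD^\beta\psi\|\,\|D^\beta\psi\| .
\]
Only derivatives of $Q$ occur on the right, and $\nabla S=\im(\nabla\psi/\psi)$. So $h+\nu S$ contributes terms $D^{\beta_1}\psi\cdots D^{\beta_l}\psi$ with $|\beta_1|+\dots+|\beta_l|=j$, up to conjugations and bounded factors. By the Gagliardo--Nirenberg inequality their $L^2$ norms are $\lesssim\|D^j\psi\|$. The contribution of $\Phi$ is $\lesssim\|\Phi\|_{L^\infty}\|D^j\psi\|+\|D^j\Phi\|$. Here $\|\Phi\|_{L^\infty}\lesssim1$ by \eqref{equiv} and \eqref{diss}, and $\|\Phi\|_{\cH^k}\lesssim1+\|\nabla\psi\|_{H^{k-1}}$ by the Poisson equation. By Gronwall's lemma, $\|(y,\phi)\|_{\cH^k}$ grows at most exponentially. Step 1 then shows that $T^*=\infty$. \epf

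\subsection{The dispersive estimates}

\begin{lemma}\label{Ldisp}
There are $R_0\ge1$ and $C>0$ such that, for all $\nu\in[0,\nu_0]$ and $t>0$, both $\mathcal U(t)=U(t)$ and $\mathcal U(t)=U(t)(-\Delta)^{-1}$ satisfy
\begin{align}
\|\mathcal U(t)X\|_{L^\infty}&\le Ce^{-\nu t/2}\|\nabla X\|^{1/2}\|D^2X\|^{1/2},&&X\in\cH^2,\label{d0}\\
\|\mathcal U(t)X\|_{L^\infty}&\le Ce^{-\nu t/2}\,t^{-3/2}\|X\|_{L^1},&&X\in L^1,\label{d1}\\
\|\mathcal U(t)X\|_{L^\infty}&\le Ce^{-\nu t/2}\,t^{-1/2}[X],&&X\in\cH^1.\label{d2}
\end{align}
\end{lemma}

\pf {\it Step 1 (the multiplier).} Write $X_i=m_i^{-1/2}p_i+\ii m_i^{1/2}s_i$ with $p_i,s_i$ real, and let $r=|\xi|$, $\zeta=r^{-2}$. The equation $\ii X_t=LX$ becomes
\[
\hat p_t=\tfrac12r^2\hat s,\qquad\hat s_t=-2r^2B(\zeta)\hat p-\nu\hat s,
\]
where
\[
B(\zeta)=\operatorname{diag}\Big(\frac1{4m_i^2}\Big)+\zeta\operatorname{diag}\Big(\frac{P_i'(\rho_i^*)}{m_i}\Big)+\zeta^2\mathbf v\mathbf v^T,\qquad\mathbf v_i=\frac{q_iA_i^*}{\sqrt{m_i}} .
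\]
This matrix is real symmetric, analytic in $\zeta$ and independent of $\nu$. By Rellich's theorem \cite[Ch.~II, Thm.~6.1]{Ka}, its eigenvalues $\omega_l(\zeta)$ and eigenprojections can be chosen analytic near $\zeta=0$, even if eigenvalues coincide at $\zeta=0$. Moreover $\omega_l(0)>0$. On the $l$-th eigenspace the propagator is
\[
e^{-\nu t/2}\left\{\cos(t\Omega)\,\mathrm{Id}+\frac{\sin(t\Omega)}{\Omega}\begin{pmatrix}\nu/2&r^2/2\\-2r^2\omega_l&-\nu/2\end{pmatrix}\right\},
\qquad\Omega(r)=r^2\Big(\omega_l(\zeta)-\frac{\nu^2\zeta^2}4\Big)^{1/2}.
\]
Call a function of $r\ge R_0$ a \emph{symbol} if, as a function of $\zeta$, it is bounded in $C^2[0,R_0^{-2}]$ uniformly in $\nu\in[0,\nu_0]$. Fix $R_0$ so large that $\Omega''\ge c>0$ for $r\ge R_0$, and that the eigenprojections, $\omega_l$, $r^2/\Omega$ and $r/\Omega'$ are symbols. Each entry of the multiplier of $\mathcal U(t)$ is then a finite sum of terms
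\[
e^{-\nu t/2}e^{\pm\ii t\Omega(r)}g(r)\chi(r),\qquad g\text{ a symbol}.
\]
Since $\int_{|\xi|\ge1}|\hat X|\lesssim\|\nabla X\|^{1/2}\|D^2X\|^{1/2}$, this proves \eqref{d0}.

{\it Step 2 (proof of \eqref{d1}).} Let $w(r)=g(r)\chi(r)(1-\chi(r/N))$ with $N\ge2$. It suffices to prove bounds uniform in $N$ for the multiplier $e^{\ii t\Omega}w$, because the truncated operators converge on tempered distributions as $N\to\infty$. The other sign is treated in the same way. Let $w_1=rw/\Omega'$. A symbol satisfies $|g'|+r|g''|\lesssim r^{-3}$, so
\begin{equation}
\int\big(|w'|+|w_1'|+|(rw_1')'|\big)dr\le C\label{BV}
\end{equation}
uniformly in $N$ and $\nu$. With $\ell=|x|$, the kernel is a constant multiple of
\[
K(\ell)=\int_0^\infty e^{\ii t\Omega}w(r)\,r\,\frac{\sin(r\ell)}{\ell}\,dr
=\frac{\ii}t\int_0^\infty e^{\ii t\Omega}\Big\{w_1\cos(r\ell)+rw_1'\int_0^1\cos(\theta r\ell)\,d\theta\Big\}dr,
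\]
where we integrated by parts once. Lemma \ref{LvdC} and \eqref{BV} give $|K|\lesssim t^{-3/2}$.

{\it Step 3 (proof of \eqref{d2}).} The vector field $\mathbf K=\nabla\Delta^{-1}K$ is a Schwartz function, since $w$ vanishes near $r=0$. As $K$ is radial,
\[
\mathbf K(x)=\frac x{\ell^3}\int_0^\ell K(\varrho)\varrho^2d\varrho
=\frac x{\ell^2}\int_0^\infty e^{\ii t\Omega}w(r)\Big\{\int_0^1\cos(\theta r\ell)\,d\theta-\cos(r\ell)\Big\}dr .
\]
Lemma \ref{LvdC} gives $|\mathbf K(x)|\lesssim t^{-1/2}|x|^{-1}$. Now \eqref{d2} follows from $K*X=\sum_j\mathbf K_j*\partial_jX$. \epf

\subsection{The a-priori estimates}

We first show that $z$ and $y$ solve the same linear system with different sources. We abbreviate $\chi(|D|)$ by $\chi$. The operator $(-\Delta)^{-1}$ always appears together with $\chi$, and $\chi(-\Delta)^{-1}$ is defined on all tempered distributions.

\begin{lemma}\label{Lsrc}
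For a $\Lambda$-bounded $H^2$ solution we have
\[
(\ii\partial_t-L)\chi z=\chi F,\qquad(\ii\partial_t-L)\chi y=\chi G,
\]
where $F=F_1+(-\Delta)^{-1}F_2$ and $G=G_1+(-\Delta)^{-1}G_2$, with $F_1,F_2\in C_tL^2$ and $G_1,G_2\in C_t\cH^2$. At each time,
\begin{equation}
\|F_1\|_{L^1}+\|F_2\|_{L^1}+[G_1]+[G_2]+[y-z]\lesssim\eta .\label{src}
\end{equation}
\end{lemma}

\pf Set
\[
f=h(\rho)-h(\rho^e)-2P'(\rho^*)\alpha,\qquad g=\sum_jq_j(n_j-2\rho_j^*\alpha_j),\qquad\cR=A^*\big(f+q(-\Delta)^{-1}g\big).
\]
By \eqref{L0} and the Poisson equation, $\chi(A^*W)=\chi(L_0z+\cR)$. Hence \eqref{Z} and \eqref{y} give the two equations with
\begin{align}
F&=\cR-\frac{A^*}{2m}\big(\nabla Z\cdot\nabla Z+2\nabla\log A\cdot\nabla Z\big),\label{F}\\
G&=\cR+Vy+W(\psi-A^*)-L_0(y-z).\label{G}
\end{align}
We collect in $F_2$ and $G_2$ the terms on which $(-\Delta)^{-1}$ acts.

Recall that $\eta\le\Lambda^{1/2}$ and $|\alpha|\le\log\Lambda$, and that $\rho^e-\rho^*$, $A-A^*$ and $V$ are fixed elements of $H^\infty$. Taylor's formula gives
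\[
|f|+|g|\lesssim\sum_j\big(|\alpha_j|+|\rho_j^e-\rho_j^*|\big)|\alpha_j| .
\]
So \eqref{F}, \eqref{equiv} and the Cauchy--Schwarz inequality give $\|F_1\|_{L^1}+\|F_2\|_{L^1}\lesssim\eta+\eta^2\lesssim\eta$.

Next we have the identities
\begin{align*}
\nabla f&=\big(P'(\rho)-P'(\rho^e)\big)\nabla\log\rho^e+2\big(P'(\rho)-P'(\rho^*)\big)\nabla\alpha,\\
\nabla(n-2\rho^*\alpha)&=(e^{2\alpha}-1)\nabla\rho^e+2(\rho-\rho^*)\nabla\alpha,\\
\nabla(y-z)&=(e^Z-1)\nabla A+(\psi-A^*)\nabla Z .
\end{align*}
The first two are bounded by $C|\alpha||\nabla\rho^e|+C(|\alpha|+|\rho^e-\rho^*|)|\nabla\alpha|$, so Lemma \ref{LH} gives $[f]+[g]\lesssim\eta$. By \eqref{ybd} we have $\|\nabla\psi\|\lesssim1$. Using Lemma \ref{LH} again, with \eqref{ybd} and \eqref{equiv}, we find
\begin{gather*}
[y-z]\le2\|\nabla e^Z\|\|\nabla A\|+2\|\nabla\psi\|\|\nabla Z\|\lesssim\eta,\\
[Vy]+[W(\psi-A^*)]\le4\|\nabla V\|\|\nabla y\|+4\|\nabla W\|\|\nabla\psi\|\lesssim\eta .
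\end{gather*}
Taking real or imaginary parts does not increase $[\,\cdot\,]$. Thus all terms of \eqref{G} are controlled. \epf

\begin{lemma}\label{Lmain}
A $\Lambda$-bounded $H^2$ solution on $[0,T]$ satisfies
\begin{equation}
\|y(t)-U(t)y_0\|_{L^\infty}\le C_\Lambda\big(e^{-\nu t/4}\eta(0)+\eta(t/2)\big),\qquad0\le t\le T,\label{main}
\end{equation}
with $C_\Lambda$ independent of $T$ and of $\nu\in[0,\nu_0]$.
\end{lemma}

\pf By \eqref{diss}, $\eta$ is nonincreasing. Bernstein's inequality and \eqref{ybd} give
\begin{equation}
\|(1-\chi)y(t)\|_{L^\infty}\le C\|y(t)\|_{L^6}\le C\eta(t).\label{low}
\end{equation}
It remains to estimate $\chi y(t)-U(t)y_0$. For $t\le2$ this equals $\int_0^tU(t-s)(-\ii G(s))\,ds$. By \eqref{d2} and \eqref{src}, its $L^\infty$ norm is $\lesssim\eta(0)\lesssim e^{-\nu t/4}\eta(0)$.

Let $t>2$. Duhamel's formula for $\chi y$ on $[t-1,t]$ and for $\chi z$ on $[0,t-1]$ gives
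\begin{align*}
\chi y(t)&=U(1)y(t-1)+\int_{t-1}^tU(t-s)(-\ii G(s))\,ds,\\
U(1)z(t-1)&=U(t)z_0+\int_0^{t-1}U(t-s)(-\ii F(s))\,ds .
\end{align*}
Therefore
\begin{align*}
\chi y(t)-U(t)y_0={}&-U(t)(y_0-z_0)+\int_0^{t-1}U(t-s)(-\ii F(s))\,ds\\
&+U(1)(y-z)(t-1)+\int_{t-1}^tU(t-s)(-\ii G(s))\,ds .
\end{align*}
We apply \eqref{d1} to the second term and \eqref{d2} to the other three. By \eqref{src}, the $L^\infty$ norm of the sum is at most a constant times
\[
e^{-\nu t/2}\eta(0)+\int_0^{t-1}\frac{e^{-\nu(t-s)/2}}{(t-s)^{3/2}}\,\eta(s)\,ds+\eta(t-1)+\int_{t-1}^t\frac{\eta(s)}{(t-s)^{1/2}}\,ds .
\]
We split the first integral at $s=t/2$ and use $t-1\ge t/2$. This gives \eqref{main}. \epf

\subsection{The proof of the main results}

\noindent\textbf{Proof of Theorem \ref{T2}}: Since $\psi-\psi^{\rm lin}=y-U(t)y_0$, part (i) follows from Lemma \ref{Lmain}.

For (ii), take the maximal solution of Lemma \ref{Lloc}. At $t=0$ we have $\psi_0-\psi^{\rm lin}(0)=(1-\chi)y_0$, and \eqref{low} holds without any bound on the amplitude. Choose $\delta_\Lambda\le1$ so small that \eqref{low} at $t=0$, and \eqref{comp} with $2\Lambda$ in place of $\Lambda$, each imply
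\[
|\psi_i-\psi_i^{\rm lin}|\le\frac{A_i}{4\Lambda}.
\]
Together with \eqref{crit}, this inequality gives
\begin{equation}
\frac3{4\Lambda}\le\frac{|\psi_i|}{A_i}\le\frac{5\Lambda}4 .\label{boot}
\end{equation}
So \eqref{boot} holds at $t=0$, and it holds on every interval $[0,T]$ on which the solution is $2\Lambda$-bounded. As $\psi$ is continuous in time with values in $L^\infty$, the solution is $2\Lambda$-bounded on $[0,T^*)$. Lemma \ref{Lloc} gives $T^*=\infty$. \epf

\noindent\textbf{Proof of Theorem \ref{T1}}: For small $\Lambda_0$ we have $\|y_0\|_{\cH^2}+\cE_0^{1/2}\lesssim\Lambda_0$. By \eqref{d0}, $\|U(t)y_0\|_{L^\infty}\lesssim\Lambda_0$ for all $t\ge0$. If $\delta_0$ is small, Theorem \ref{T2} applies with $\Lambda=2$. It gives a global solution with $\|y(t)\|_{L^\infty}\lesssim\Lambda_0$. With \eqref{equiv} and \eqref{diss}, this proves \eqref{stab}. \epf

\noindent\textbf{Proof of the claim in Remark \ref{Rex}}: Let $y_0=g(N\cdot)$. Then $\|\hat y_0\|_{L^1}=O(1)$ and $\|y_0\|_{L^1}=O(N^{-3})$. The multiplier of $L_0$ is bounded for $r\ge R_0$. Duhamel's formula and \eqref{d1} therefore give
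\[
\|U(t)y_0-e^{\ii t\Delta/(2m)}y_0\|_{L^\infty}\lesssim\min\{t+N^{-3},(N^2t)^{-3/2}\}\lesssim N^{-6/5}.
\]
The free wave equals $g^\sharp(Nx,N^2t)$, where $g^\sharp(\cdot,s)=e^{\ii s\Delta/(2m)}g$ tends to zero as $|x|+s\to\infty$. Hence $|g^\sharp(Nx,N^2t)|\ge\frac12\inf A$ only when $(Nx,N^2t)$ lies in a fixed compact set. On that set $A(x)=A(0)+O(1/N)$, and $|A(0)+g^\sharp|$ has a positive minimum. So \eqref{crit} holds for large $N$, with $\Lambda$ independent of $N$.

For the same reason $\psi_0$ has no zero. The logarithm of $\psi_0/A$ which vanishes at infinity lies in $H^\infty$, and $\|n_0\|_{L^{6/5}}=O(N^{-5/2})$. Thus the data form an $H^k$ state for every $k$, and $\cE_0=O(1/N)$. \epf

\section{Algebraic decay rate for the nonlinear system}

In this section we prove Theorem \ref{T3}, so $0<\nu\le\nu_0$. We combine a cross-term energy estimate with the frequency splitting idea of Schonbek \cite{Sch}. The slowly decaying quantity is the average
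\[
\sigma=\kappa\sum_i\frac{m_i}{\rho_i^*}\,n_i,\qquad\kappa=\Big(\sum_i\frac{m_i}{\rho_i^*}\Big)^{-1}.
\]
By the Poisson equation there are constants $\theta_i$ such that
\begin{equation}
n_i=\sigma+\theta_i\Delta\phi .\label{ns}
\end{equation}
Let $\Pi_R$ be the Fourier projection onto $|\xi|\le R$.

\begin{lemma}\label{Lhyp}
There is $c_1>0$, independent of $\nu$, such that for $0<R\le\nu$ and $t>0$
\begin{equation}
\eta(t)\le\sqrt3\,e^{-c_1R^2t/\nu}\eta(t/2)+C\sup_{t/2\le s\le t}\|\Pi_R\sigma(s)\| .\label{hyp}
\end{equation}
\end{lemma}

\pf Let $n_i^\sharp=n_i-\Pi_R\sigma=(1-\Pi_R)\sigma+\theta_i\Delta\phi$. Since $R\le\nu_0$, we have
\[
\|n^\sharp\|_{\dot H^{-1}}\lesssim\eta/R,\qquad\|n_t^\sharp\|_{\dot H^{-1}}\lesssim\|\nabla S\|,\qquad\|n^\sharp\|_{L^\infty}\lesssim1,\qquad n_a^\sharp-n_b^\sharp=-\Delta\phi .
\]
Define $I=\sum_i\langle n_i^\sharp,S_i\rangle$, so that $|I|\lesssim R^{-1}\eta\|\nabla S\|$. We may differentiate $I$, because $n^\sharp\in C_t^1\dot H^{-1}\cap C_tL^2$ and $S_t\in C_t(\cH^1+L^2)$. By \eqref{pot},
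\[
I'+\sum_i\int n_i\mu_i+\|\nabla\phi\|^2=\sum_i\Big\{\langle n_{it}^\sharp,S_i\rangle-\int n_i^\sharp\frac{|\nabla S_i|^2}{2m_i}+\int\mu_i\,\Pi_R\sigma\Big\}-\nu I .
\]
By \eqref{coer} and \eqref{equiv}, the left side is at least $I'+c\cE$. By \eqref{mu} and Bernstein's inequality,
\[
\Big|\int\mu_i\,\Pi_R\sigma\Big|\lesssim\eta\|\Pi_R\sigma\|_{H^1}+\eta^2\|\Pi_R\sigma\|_{L^\infty}\lesssim\eta\|\Pi_R\sigma\| .
\]
Young's inequality and $\nu/R\ge1$ now give
\[
I'+\frac c2\cE\le C\frac{\nu^2}{R^2}\|\nabla S\|^2+C\|\Pi_R\sigma\|^2 .
\]
Put $\mathcal F=\cE+c_2R^2I/\nu$. If $c_2>0$ is small, independently of $R$ and $\nu$, then $\frac12\cE\le\mathcal F\le\frac32\cE$, and the dissipation in \eqref{diss} absorbs the term $\|\nabla S\|^2$. We obtain
\[
\mathcal F'+4c_1\frac{R^2}\nu\mathcal F\le C\frac{R^2}\nu\|\Pi_R\sigma\|^2 .
\]
Integration over $[t/2,t]$ gives \eqref{hyp}. \epf

Let $c_*^2=\kappa\sum_ih_i'(\rho_i^*)$. Let $\Gamma(t,r)$ solve
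\[
\Gamma_{tt}+\nu\Gamma_t+c_*^2r^2\Gamma=0,\qquad\Gamma(0,r)=0,\quad\Gamma_t(0,r)=1,
\]
and put $\Gamma_1=\Gamma_t+\nu\Gamma$.

\begin{lemma}\label{Llow}
We have $|\Gamma_1|\le1$, and for $0<R\le\nu$
\begin{equation}
\big\|\Pi_R\big(\sigma(t)-\Gamma_1(t,|D|)\sigma_0\big)\big\|\lesssim\frac{R^{5/2}}\nu\|u_0\|_{L^1}+R^{5/2}\int_0^t\|\nabla S\|\,ds+\frac{R^3}\nu\int_0^t\eta\,ds .\label{lowf}
\end{equation}
\end{lemma}

\pf Let $\Theta=\kappa(S_a+S_b)$. The terms $q_i\phi$ cancel in the equation for $\Theta$. From \eqref{pot}, \eqref{mu} and \eqref{ns} we get
\[
\sigma_t+\Delta\Theta=-\nabla\cdot f_1,\qquad\Theta_t+\nu\Theta+c_*^2\sigma=f_2+\Delta f_3,
\]
where
\begin{gather*}
f_1=\kappa\sum_i\Big(\frac{\rho_i}{\rho_i^*}-1\Big)\nabla S_i,\qquad f_3=\kappa\sum_i\Big(\frac{\alpha_i}{2m_i}-h_i'(\rho_i^*)\theta_i\phi\Big),\\
f_2=\kappa\sum_i\Big\{\frac{|\nabla\alpha_i|^2+2\nabla\log A_i\cdot\nabla\alpha_i-|\nabla S_i|^2}{2m_i}-h_i(\rho_i)+h_i(\rho_i^e)+h_i'(\rho_i^*)n_i\Big\}.
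\end{gather*}
As in Lemma \ref{Lsrc}, $\|f_1\|_{L^1}\lesssim\|\nabla S\|$ and $\|f_2\|_{L^1}+\|\nabla f_3\|\lesssim\eta$.

For the homogeneous system we have $\hat\sigma=\Gamma_1\hat\sigma_0+r^2\Gamma\hat\Theta_0$, and $c_*^2|\hat\sigma|^2+r^2|\hat\Theta|^2$ is nonincreasing. So $|\Gamma_1|\le1$, and $\Gamma_t+\nu\Gamma=\Gamma_1$ then gives $|\Gamma|\le1/\nu$. By Duhamel's formula,
\[
|\hat\sigma-\Gamma_1\hat\sigma_0|\le\frac r\nu|r\hat\Theta_0|+\int_0^t\Big(r|\hat f_1|+\frac{r^2}\nu|\hat f_2|+\frac{r^3}\nu|r\hat f_3|\Big)ds .
\]
Taking the $L^2$ norm over $r\le R$ and using $R\le\nu_0$, we obtain \eqref{lowf}. \epf

\noindent\textbf{Proof of Theorem \ref{T3}}: {\it Step 1 (the uniform rate).} Fix $K_0\ge1$ with $\sqrt3e^{-c_1K_0}\le\frac14$. For $\nu t\ge K_0$ choose
\[
R=(K_0\nu/t)^{1/2},\qquad\text{so that}\qquad R\le\nu,\quad R\lesssim(\nu t)^{-1/2}.
\]
Let $Y(t)=\sup_{s\le t}(1+\nu s)^{3/4}\eta(s)$. By \eqref{diss} and the definition of $Y$,
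\[
\int_0^t\|\nabla S\|\,ds\lesssim(t/\nu)^{1/2}\eta(0)\lesssim\frac{\eta(0)}R,\qquad\int_0^t\eta\,ds\le4t(\nu t)^{-3/4}Y(t).
\]
Also $\|\Pi_R\sigma_0\|\lesssim R^{3/2}\Lambda_1$. Lemma \ref{Llow} therefore gives
\[
\sup_{s\le t}\|\Pi_R\sigma(s)\|\lesssim R^{3/2}\Lambda_1+R(\nu t)^{-3/4}Y(t).
\]
Inserting this in \eqref{hyp}, we find
\[
(1+\nu t)^{3/4}\eta(t)\le\Big(\frac{2^{3/4}}4+C(\nu t)^{-1/2}\Big)Y(t)+C\Lambda_1 .
\]
The bracket is at most $3/4$ for $\nu t\ge K_1$, where $K_1\ge K_0$ is independent of $\nu$. For $\nu t\le K_1$ we use $\eta(t)\le\eta(0)$. It follows that $Y\lesssim\Lambda_1$, that is,
\begin{equation}
\eta(t)\lesssim\Lambda_1(1+\nu t)^{-3/4}.\label{rate}
\end{equation}
By \eqref{main} and \eqref{d0}, $\|y(t)\|_{L^\infty}$ obeys the same bound. With \eqref{equiv}, this proves \eqref{dec}.

{\it Step 2 (the two-sided bound).} Now fix $\nu$ and the solution, and let $t\to\infty$ with the same choice of $R$. By \eqref{rate}, both integrals in \eqref{lowf} are $O(t^{1/4})$. Hence
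\begin{equation}
\sup_{s\le t}\big\|\Pi_R\big(\sigma(s)-\Gamma_1(s,|D|)\sigma_0\big)\big\|=O(t^{-1}).\label{err}
\end{equation}
Since $\hat\sigma_0$ is continuous and $\int\sigma_0=\kappa M$, we have $\|\Pi_R\sigma_0\|=c_3(|M|+o(1))(\nu/t)^{3/4}$, with $c_3>0$ independent of $\nu$. So by \eqref{hyp}, the finite number $\ell=\limsup t^{3/4}\eta(t)$ satisfies $\ell\le2^{3/4}\ell/4+C\nu^{3/4}|M|$. This gives the upper bound in \eqref{sharp}.

For small $r$, the roots of $\gamma^2+\nu\gamma+c_*^2r^2=0$ are $\gamma_+=-c_*^2r^2/\nu+O(r^4)$ and $\gamma_-=-\nu+O(r^2)$. Uniformly for $r\le R$, and for large $t$, we therefore have
\[
\Gamma_1(t,r)=\frac{\gamma_+e^{\gamma_-t}-\gamma_-e^{\gamma_+t}}{\gamma_+-\gamma_-}=e^{-c_*^2r^2t/\nu}+o(1)\ge\frac12e^{-c_*^2K_0}.
\]
By \eqref{ns}, \eqref{rate} and \eqref{err},
\[
\|n_i(t)\|\ge\|\Pi_R\sigma(t)\|-CR\,\eta(t)\ge\frac{c_3}2e^{-c_*^2K_0}|M|(\nu/t)^{3/4}-o(t^{-3/4}).
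\]
This is the lower bound in \eqref{sharp}. \epf

\end{document}
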